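\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{parrafo}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\newcommand{\calo}{\mathcal O}
\newcommand{\G}{\mathcal G}
\newcommand{\RG}{\mathcal R_{\mathcal G}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\gr}{gr}

\title{Resultants and the order of the elimination algebra.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Villamayor attached an elimination algebra to a differential Rees algebra and a transversal projection, and proved that its order does not depend on the projection. We give a short proof of this theorem, in any characteristic. The order turns out to be the infimum of the quotients $m/n$ for which the degree $m$ initial forms of the elements of weight $n$ have no common factor, an expression in which no projection appears. The argument comes down to the order of one resultant. It uses no integral closures, Rees valuations or blow-ups.
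\end{abstract}

\maketitle
\tableofcontents

\part*{Introduction.}

After a general projection, and in the \'etale topology, a hypersurface of multiplicity $c$ at a point is given by an equation
$$f=z^c+a_1z^{c-1}+\dots+a_c\in S[z],$$
where $S$ is a regular local ring of one dimension less than the ambient space. In characteristic zero a translation of $z$ makes $a_1=0$. The number $\min_i \nu(a_i)/i$, where $\nu$ is the order in $S$, is then the invariant that follows the multiplicity in resolution of singularities. No such translation is available in general when the characteristic divides $c$.

In \cite{V} Villamayor replaces the normalized coefficients by all the weighted homogeneous polynomials in the $a_i$ that are unchanged by translations of $z$. His construction applies to a differential Rees algebra $\G=\bigoplus I_nW^n$ on a smooth scheme $V$ over a perfect field, at a simple point $x$. For each transversal projection $\pi:V\to V'$ it gives a Rees algebra $\RG$ on $V'$, the \emph{elimination algebra}. The main theorem \cite[Theorem 5.5]{V} states that the order of $\RG$ at $\pi(x)$ is independent of $\pi$, and so is an invariant of the singularity.

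The proof given there has four stages.

A) The restriction of $\G$ to a transversal hypersurface is finite over $\RG$. This rests on a study of several rings of invariants.

B) The integral closure of a differential Rees algebra is again differential. This is the main result of \cite{V2}.

C) Once $\G$ is replaced by its integral closure, the hypersurface can be chosen analytically irreducible and transversal to two given projections.

D) The two orders are compared through the ramification indices of the valuations on the normalized blow-up of that hypersurface.

\medskip
{\bf On this paper.} Our proof needs none of these stages, and it does not compare two projections. We show that
$$\ord_{\pi(x)}(\RG)=\inf\Big\{\frac mn\ :\ \text{the forms in $\In_m(I_n)$ have no common factor}\Big\},$$
where $\In_m(I_n)$ is the space of degree $m$ initial forms of elements of $I_n$ at $x$. One inequality holds because $\RG\subset\G$, and because a form that is free of $z$ is coprime to one that is monic in $z$. For the other, we choose an element of $\G$ whose initial form is coprime to that of $f$, and take its resultant with $f$. This multiplies both order and weight by $c$.

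Section 1 recalls the generalized discriminants. Section 2 defines $\RG$ and proves the two facts about it that are needed. The formula is Theorem \ref{main}, in Section 3, and the proof is complete at the end of that section. Section 4 can be skipped: it recovers the other basic properties of elimination by the same means, and computes an example.

The definitions are Villamayor's, and so is the inclusion $\RG\subset \G$ \cite[Theorem 4.13]{V}, which we reprove. The closest precedent for our argument is the proof of \cite[Proposition 5.12]{V}. It computes the initial form of a norm when the two initial forms are $p^e$-th powers of different variables, in order to show that $\RG$ is simple when $\tau>1$. Lemma \ref{order} below does this for any two coprime forms. That lemma is a version of a classical fact: two plane curves with no common tangent meet with the product of their multiplicities \cite[\S3.3]{F}.

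Bravo and Villamayor extended the theorem to several variables and to transforms \cite[Theorem 10.1]{BV}; that extension is not treated here. For the algebra that describes the maximum multiplicity of a variety, Bravo, Encinas and Pascual-Escudero expressed the order in terms of arcs \cite{BEP}, using the finiteness in A). Stage D) can also be phrased with the asymptotic Samuel function (see \cite{H} and \cite[Section 2]{BBE}), but the comparison then still passes through integral dependence on a hypersurface common to both projections. We know of no earlier appearance of the formula above.

\section{Generalized discriminants and norms.}

\begin{parrafo}\label{disc}
Fix a field $k$, positive integers $c_1,\dots,c_r$, and $r$ groups of variables $Y_{i1},\dots,Y_{ic_i}$. A \emph{generalized discriminant of degree} $n\geq1$ is a form $D$ of degree $n$ over $k$ that is a polynomial in the differences $Y_{ij}-Y_{i'j'}$ and is symmetric in each group of variables.

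By the theorem on symmetric functions, $D$ is a polynomial in the coefficients of the $r$ polynomials $\prod_j(T-Y_{ij})$. It is weighted homogeneous of degree $n$ when the coefficient of $T^{c_i-j}$ has weight $j$. So $D(f_1,\dots,f_r)\in A$ is defined for any $k$-algebra $A$ and any monic $f_i\in A[T]$ of degrees $c_i$. For $t\in A$ we have
\begin{equation}\label{shift}
D\big(f_1(T+t),\dots,f_r(T+t)\big)=D\big(f_1(T),\dots,f_r(T)\big).
\end{equation}
Indeed, it is enough to check this for the universal polynomials and an indeterminate $t$, and there the differences of the roots do not change.
\end{parrafo}

\begin{parrafo}\label{res}
Let $f\in A[T]$ be monic of degree $c$. The \emph{norm} $N(h)\in A$ of an element $h$ of $A[T]/(f)$ is the determinant of multiplication by $h$ on this free $A$-module. It is multiplicative in $h$. If $g\in A[T]$ is monic of degree $b$, then $N(g)$ is the resultant of $f$ and $g$, that is, the value at $(f,g)$ of
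$$\prod_{i=1}^c\prod_{j=1}^b(Y_{1i}-Y_{2j}).$$
This is a generalized discriminant of degree $bc$.
\end{parrafo}

\section{Differential Rees algebras and projections.}

\begin{parrafo}
Let $V$ be a smooth scheme of dimension $d$ over a perfect field $k$. A \emph{Rees algebra} on $V$ is a locally finitely generated graded subalgebra $\G=\bigoplus_{n\geq0}I_nW^n$ of $\calo_V[W]$, with $I_0=\calo_V$. If $\nu_x$ denotes the order in $\calo_{V,x}$, set
$$\ord_x(\G)=\inf_{n\geq1}\frac{\nu_x(I_n)}{n},\qquad \Sing(\G)=\{x\in V:\ord_x(\G)\geq1\}.$$
The same formula defines the order of any graded algebra of this shape over a regular local ring; the value $\infty$ is allowed. A point $x\in\Sing(\G)$ is \emph{simple} if $\nu_x(I_c)=c$ for some $c\geq 1$.

The algebra $\G$ is a \emph{Diff-algebra} if $I_{n+1}\subset I_n$ for all $n$, and $k$-linear differential operators of order at most $j$ map $I_n$ into $I_{n-j}$ for $j\leq n$. If this is required only of the operators relative to a smooth morphism $\pi:V\to V'$, then $\G$ is \emph{$\pi$-differential}. Thus a Diff-algebra is $\pi$-differential for every $\pi$.
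\end{parrafo}

\begin{parrafo}\label{setting}
Fix a simple closed point $x\in\Sing(\G)$. Let $\pi:V\to V'$ be a smooth morphism to a smooth scheme of dimension $d-1$, defined at least on an \'etale neighborhood of $x$. It is \emph{transversal} at $x$ if, for some $c\geq1$, an element of $I_c$ has order $c$ at $x$ on the fiber of $\pi$.

The elimination algebra is defined after Weierstrass preparation of such an element \cite[4.3, 4.7, 5.10]{V}. This means that $\calo_{V',\pi(x)}\subset\calo_{V,x}$ are replaced by the local rings $(S,\n)\subset(R,\m)$ of suitable \'etale neighborhoods, or by their completions, in such a way that:
\begin{enumerate}
\item[(P1)] $S$ and $R$ have the same residue field $\kappa$, and some $z\in\m$ extends a regular system of parameters of $S$ to one of $R$;
\item[(P2)] $I_c$ contains a polynomial $f=z^c+a_1z^{c-1}+\dots+a_c\in S[z]$, and the natural map $S[z]/(f)\to B:=R/fR$ is an isomorphism.
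\end{enumerate}
Here and below $I_n$ stands for $I_nR$. Any choice satisfying (P1) and (P2) is allowed.

Write $\nu$ for the order in $R$, and $\In(h)\in\gr(R)$ for the initial form of $h\ne0$. By (P1), $\gr(R)=\gr(S)[Z]$ with $Z=\In(z)$, so $\nu$ restricts to the order of $S$. Since $x\in\Sing(\G)$, we have $\nu(f)=c$. Hence $a_i\in\n^i$, and $F=\In(f)$ is monic of degree $c$ in $Z$. For $h\in R$ we let $N(h)\in S$ be the norm of its class in $B$.

From now on $\G$ is assumed to be $\pi$-differential. The operators $\Delta^j$ on $S[z]$ defined by $g(z+T)=\sum_j\Delta^j(g)T^j$ extend to relative differential operators of order at most $j$ on $R$ (see \cite[16.11.2]{EGA}; for completions, extend by continuity). By the Leibniz rule, being $\pi$-differential is preserved by \'etale localization and by completion. Therefore
\begin{equation}\label{diff}
\Delta^j(I_n\cap S[z])\subset I_{n-j}\qquad(0\leq j\leq n).
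\end{equation}
\end{parrafo}

\begin{definition}[{\cite[Definition 4.10]{V}}]
The \emph{elimination algebra} $\RG=\bigoplus J_nW^n$ is the $S$-subalgebra of $S[W]$ generated by the elements
$$D(f_1,\dots,f_r)\,W^{\deg D},$$
where $r\geq1$, each $f_i\in I_{c_i}\cap S[z]$ is monic of degree $c_i$, and $D$ is a generalized discriminant for $c_1,\dots,c_r$.
\end{definition}

\begin{lemma}\label{incl}
$J_n\subset I_n$ for every $n$.
\end{lemma}

\begin{proof}
It is enough to treat a generator $D(f_1,\dots,f_r)$ of degree $n$. Apply \eqref{shift} with $A=R$ and $t=z$. The coefficient of $T^{c_i-j}$ in $f_i(T+z)$ is $\Delta^{c_i-j}(f_i)$, which lies in $I_j$ by \eqref{diff}. Since $D$ is weighted homogeneous of degree $n$ in these coefficients, its value lies in $I_n$.
\end{proof}

\begin{lemma}\label{norm}
If $h\in I_n$ and $n\geq1$, then $N(h)^c\in J_{nc^2}$.
\end{lemma}

\begin{proof}
Iterating $R=S[z]+fR$ gives $R=S[z]+f^nR$. So $h^c=qf^n+\rho$, with $q\in R$ and $\rho\in S[z]$ of degree less than $nc$. The polynomial
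$$g=f^n+\rho=h^c+(1-q)f^n$$
is monic of degree $nc$, lies in $I_{nc}$, and is congruent to $h^c$ modulo $f$. By \ref{res}, $N(h)^c=N(g)$ is the value at $(f,g)$ of a generalized discriminant of degree $nc^2$.
\end{proof}

\section{On the order of the elimination algebra.}

\begin{parrafo}\label{delta}
For an ideal $I$ of a regular local ring $(A,\m)$, let $\In_m(I)$ be the kernel of
$$\m^m/\m^{m+1}\longrightarrow A/(I+\m^{m+1}).$$
Its non-zero elements are the initial forms of the elements of $I$ of order $m$. Taking $A=\calo_{V,x}$, define
$$\delta_x(\G)=\inf\Big\{\frac mn\ :\ m,n\geq1,\ \gcd\big(\In_m(I_n)\big)=1\Big\}.$$
The greatest common divisor is taken in the polynomial ring $\gr(A)$. The zero space has gcd $0$, and $\inf\emptyset=\infty$.

This number can equally be computed in the ring $R$ of \ref{setting}. Indeed, $\calo_{V,x}\to R$ is flat and the maximal ideal extends to the maximal ideal. So each $\In_m(I_n)$ changes only by extension of scalars to $\kappa$, which does not affect greatest common divisors.
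\end{parrafo}

\begin{theorem}\label{main}
Let $\G$ be a Rees algebra on $V$, and $x\in\Sing(\G)$ a simple closed point. If $\pi$ is transversal at $x$ and $\G$ is $\pi$-differential, then
$$\ord_{\pi(x)}(\RG)=\delta_x(\G).$$
In particular, if $\G$ is a Diff-algebra, and $\RG^{(1)}$, $\RG^{(2)}$ are the elimination algebras of any two transversal projections $\pi_1$, $\pi_2$, then
$$\ord_{\pi_1(x)}(\RG^{(1)})=\ord_{\pi_2(x)}(\RG^{(2)}).$$
\end{theorem}

The last assertion is \cite[Theorem 5.5]{V}. It is stated there when $\Sing(\G)$ has codimension at least two at $x$, a condition that serves only to make the orders finite (see Remark \ref{finite}). The proof, in \ref{proof}, needs one more lemma.

\begin{lemma}\label{order}
Let $h\in R$ have order $m$. If $\In(h)$ and $F$ are coprime, then $N(h)$ has order $mc$.
\end{lemma}

\begin{proof}
Put $\n^t=S$ for $t\leq0$, and
$$B_t=\bigoplus_{i=0}^{c-1}\n^{t-i}z^i\subset B.$$
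Then $B_0=B$ and $\n B_t\subset B_{t+1}$. Also $zB_t\subset B_{t+1}$, because $z^c=-\sum a_iz^{c-i}$ in $B$ and $a_i\in\n^i$. So the image of $\m^t$ in $B$ lies in $B_t$. For $0\leq j<c$ we can therefore write
$$hz^j=\sum_{i=0}^{c-1}b_{ij}z^i+q_jf,\qquad b_{ij}\in\n^{m+j-i},\quad q_j\in R,$$
and $N(h)=\det(b_{ij})$. Let $\bar b_{ij}\in\gr(S)$ be the class of $b_{ij}$ in $\n^{m+j-i}/\n^{m+j-i+1}$, which is zero if $m+j<i$. In each term of the determinant the exponents $m+j-i$ add up to $mc$. Hence $N(h)\in\n^{mc}$, and its class modulo $\n^{mc+1}$ is $\det(\bar b_{ij})$.

It remains to see that this class is not zero. The expression for $hz^j$ shows that $q_jf\in\m^{m+j}$. Its class modulo $\m^{m+j+1}$ is a multiple of $F$, since $\gr(R)$ is a domain. Thus
$$\In(h)\,Z^j\equiv\sum_i\bar b_{ij}Z^i\pmod F.$$
So $(\bar b_{ij})$ is the matrix of multiplication by $\In(h)$ on the free $\gr(S)$-module $\gr(S)[Z]/(F)$. This map is injective, because $\In(h)$ and $F$ are coprime. As $\gr(S)$ is a domain, its determinant is not zero.
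\end{proof}

\begin{parrafo}\label{proof}
\emph{Proof of Theorem \ref{main}.} By \ref{delta} we may compute $\delta_x(\G)$ in $R$.

\smallskip
1) $\delta_x(\G)\leq\ord_{\pi(x)}(\RG)$. Let $n\geq1$, and let $h\in J_n$ be non-zero, of order $m$. By Lemma \ref{incl} we have $h\in I_n$, and so $m\geq n$. Then $h^c$ and $f^m$ both lie in $I_{nc}$, and both have order $mc$. Their initial forms are coprime, since the first lies in $\gr(S)$ and the second is monic in $Z$. Hence $\delta_x(\G)\leq mc/nc=m/n$.

\smallskip
2) $\ord_{\pi(x)}(\RG)\leq\delta_x(\G)$. Suppose that $\Lambda=\In_m(I_n)$ has gcd $1$. No irreducible factor of $F$ divides all of $\Lambda$. If $\kappa$ is infinite, a general member of $\Lambda$ is therefore coprime to $F$. For any $\kappa$, apply homogeneous prime avoidance in the graded ring $\kappa[\Lambda]=\bigoplus_t\Lambda^t$. (This is \cite[Lemma 1.5.10]{BH}: an ideal generated by homogeneous elements of positive degree, and contained in none of finitely many primes, has a homogeneous element outside all of them.) We obtain, for some $t\geq1$, a form in $\Lambda^t\subset\In_{mt}(I_{nt})$ that is coprime to $F$.

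This form is $\In(h)$ for some $h\in I_{nt}$ of order $mt$. By Lemma \ref{norm}, $N(h)^c$ lies in $J_{ntc^2}$. By Lemma \ref{order}, it has order $mtc^2$. Hence $\ord_{\pi(x)}(\RG)\leq m/n$.

\smallskip
The definition of $\delta_x(\G)$ does not involve $\pi$, so the last assertion follows.\qed
\end{parrafo}

\begin{remark}\label{finite}
For a Diff-algebra, $\Sing(\G)=V(I_1)$. This is because the operators of order less than $n$ map $I_n$ into $I_1$, and over a perfect field they detect the points of order at least $n$. If this set has codimension at least two at $x$, some $h\in I_1$ is divisible by no prime factor of $f$ in $R$. Then $h$ is not a zero divisor of $B$, so $N(h)\neq0$. By Lemma \ref{norm} the order of $\RG$ is finite.
\end{remark}

\section{Further properties of elimination. An example.}

Nothing in this section was used above. We first recover the properties listed in \cite[Theorem 4.11]{V}. Keep the setting of \ref{setting}, with $S$ and $R$ the local rings of \'etale neighborhoods, and put $\overline\G=\bigoplus(I_nB)W^n\subset B[W]$.

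\begin{proposition}
\begin{enumerate}
\item $\RG$ is finitely generated, and $\RG\subset\overline\G$ is a finite extension. In particular $\overline\G\cap S[W]$ has the same integral closure as $\RG$, for every choice of $f$.
\item If $\G\subset\G'$ is a finite extension of $\pi$-differential algebras, then $\RG\subset\mathcal R_{\G'}$ is finite.
\item Locally at $x$, the set $\Sing(\G)$ consists of $c$-fold points of $f$, and $\pi(\Sing(\G))\subset\Sing(\RG)$. Equality holds for a Diff-algebra.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The inclusion follows from Lemma \ref{incl}. Let $h\in I_n$, and take $g$, of degree $b=nc$, as in the proof of Lemma \ref{norm}. The characteristic polynomial of $g$ on $B$ is the value at $(f,g)$ of
$$\prod_i\Big(U-\prod_j(Y_{1i}-Y_{2j})\Big).$$
Its coefficient of $U^{c-l}$ is a generalized discriminant of degree $lb$. By Cayley--Hamilton, the class of $(hW^n)^c$ in $B[W]$ is integral over $\RG$. Since $\overline\G$ is a finitely generated $S$-algebra, it is finite over $\RG$. The Artin--Tate lemma then shows that $\RG$ is finitely generated.

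(2) The same $f$ serves for $\G'$. We have $\RG\subset\mathcal R_{\G'}\subset\overline{\G'}$, and the last ring is finite over the noetherian ring $\RG$.

(3) The first claim holds because $f\in I_c$ is monic of degree $c$. The inclusion follows from Lemma \ref{incl}, since smooth morphisms preserve orders. Conversely, let $P\in\Sing(\RG)$, and let $Q$ be a prime of $B$ over $P$. It contains $J_n$ for all $n\geq1$, so by (1) it contains $I_1B$. For a Diff-algebra this means that $Q\in\Sing(\G)$.
\end{proof}

\begin{remark}
The description of the purely ramified locus in \cite[Theorem 1.16]{V} is obtained in the same way. Let $f\in A[z]$ be monic of degree $c$. If $f$ has a single root over a geometric point, then every $D(f)$ vanishes there. The converse holds because the non-leading coefficients of $\prod_{i\neq j}(U-Y_i+Y_j)$ are generalized discriminants.

Suppose now that $A$ is regular and that $f$ has order $c$ at a prime $Q$ of $A[z]$. Then $\Delta^{c-j}(f)$ has order at least $j$ at $Q$. By \eqref{shift} with $t=z$, each $D(f)$ has order at least $\deg D$ at $Q$, and hence at $Q\cap A$.
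\end{remark}

\begin{example}
Let $k$ have characteristic two, and let $\G$ be the Diff-algebra on the plane spanned by $(z^2+y^5)W^2$, as in \cite[Example 6.10]{V}. It is generated by $y^4W$, $(z^2+y^5)W$ and $(z^2+y^5)W^2$. At the origin $\In_4(I_1)$ contains $Y^4$ and $Z^4$, so $\delta_x(\G)\leq4$.

The substitution $y=t^2$, $z=t^5$ maps $I_n$ into $(t^{8n})$. If $\In_m(I_n)$ has gcd $1$, then $I_n$ contains an element of order $m$ whose initial form is not divisible by $Z$. This element maps to one of order exactly $2m$, so $m\geq4n$. Hence the elimination algebra has order $4$ for every transversal projection. For the projection to the $y$-axis this agrees with the computation in \cite{V}, where $\RG$ is found to be generated by $y^4W$ up to integral closure.
\end{example}

\end{document}
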